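# Nondemolition optomechanical readout at arbitrarily weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the squared displacement of a reflector inside a lossy Fabry–Pérot cavity can be read out for a given backaction. For stationary probing we derive a tight limit that covers all passive optical networks, with or without optical coalescence. Under this limit, resolving single phonons requires a single-photon coupling $g_0$ comparable to the optical loss rate. We then show that a pulsed laser removes the requirement. An explicit sequence, run near coalescence, counts phonons nondestructively with an error that stays small as $g_0/\kappa\to0$, provided mechanical decoherence is weak. With faster pulses, the error in the two-mode model can be made arbitrarily small for any nonzero coupling, any optical loss and any level of thermal force noise. Only coherent light and homodyne detection are used.

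---

A reflector at the center of a cavity shifts the optical resonances in proportion to the square of its displacement $x$ [1]. The period average of $x^2$ is $x_\mathrm{zpf}^2(2\hat n+1)$, so an ideal readout of this shift would be a quantum nondemolition (QND) measurement of the phonon number $\hat n$. Genes, Xuereb, Pupillo and Dantan [2] considered two resonances of separation $2\delta$ and half-width $\kappa$. They found that the transmission peaks respond to $x^2$ more strongly than the resonances do, by a factor $\delta/\sqrt{\delta^2-\kappa^2}$, at unchanged backaction. This factor diverges at optical coalescence, $\delta=\kappa$. It applies over a shrinking range of displacements, however, and a singular lineshape need not carry more information [3].

The main obstacle to such a readout is that light scattered linearly in $x$ leaks out of the cavity and changes $n$. Miao *et al.* [4] concluded that resolving phonons requires $g_0\gtrsim\kappa$, or $x_\mathrm{zpf}\gtrsim\lambda/F$ for wavelength $\lambda$ and finesse $F$. Later work refined this standard quantum limit [5], and the best stationary design we know of is the asymmetric cavity of Dumont *et al.* [6]. Softening the oscillator [4] or driving it parametrically [7] increases the effective coupling. The effective mechanical frequency must still exceed $\kappa$, which leaves the condition $g_0^2\gtrsim\kappa^3/\Omega$, with $\Omega$ the bare frequency. Quantum jumps of a mechanical oscillator have recently been observed, using a qubit [8].

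In this work we first find the exact optimum of stationary readout. We then exceed it by an unbounded factor, using only the cavity of Ref. [2] and a modulated laser. The pulsed results are nonperturbative, and include optical loss and thermal force noise at every stage.

Several ingredients are known. These are the optomechanical geometric phase [9], expansion of the wave packet before an $x^2$ measurement [10], amplification by alternating squeezing [11], number readout from two quadratic couplings [12], and fast dilations in control theory [13]. It is also known that squeezing can make a nonlinearity outpace loss, when the squeezers are supplied as a separate resource [14,15]. Here the lossy cavity itself generates all the squeezing, and we bound the error of the complete measurement.

*Model.*—We use the two-mode model of Ref. [2] with quantized motion. In a frame rotating at the mean optical frequency, with $\hbar=1$,

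$$H=\tfrac{\Omega}{2}(q^2+p^2)+\delta\,(a_e^\dagger a_e-a_o^\dagger a_o)+g\,q\,(X_oX_e+P_oP_e). \tag{1}$$

Here $x=\sqrt2\,x_\mathrm{zpf}\,q$, $g=\sqrt2\,g_0$, and $a_j=(X_j+iP_j)/\sqrt2$ annihilates a photon in the even or odd mode. Dissipation is described by the jump operators $\sqrt{2\kappa}\,a_e$, $\sqrt{2\kappa}\,a_o$ and $\sqrt{2\Gamma}\,q$. The last represents a white thermal force that adds phonons at the rate $\Gamma$; mechanical friction is neglected. A part $\kappa_i<\kappa$ of the optical decay is intrinsic loss. Light leaving the even mode is detected with overall efficiency $\eta>0$.

The two modes couple to the sum and the difference of the fields at the end mirrors, so they can be addressed separately. We substitute $a_j\to\alpha_j(t)+a_j$, where $\alpha_j$ is the classical amplitude for $g=0$. Any continuous, piecewise smooth $\alpha_j$ is produced by an input proportional to $\dot\alpha_j+(\kappa\pm i\delta)\alpha_j$. If only one mode $j'$ has a nonzero amplitude at a time, the substitution leaves Eq. (1) and the jump operators unchanged and adds

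$$H_c=q\,[f_1(t)X_j+f_2(t)P_j],\qquad f_1+if_2=\sqrt2\,g\,\alpha_{j'},\quad j\neq j'. \tag{2}$$

No linearization is involved.

A readout starts from the optical vacuum and returns an integer. For an initial Fock state $|n\rangle$, its error $\varepsilon_n$ is the probability that the returned integer is not $n$ *or* that the oscillator does not end in $|n\rangle$. Suppose $\varepsilon_n\le\varepsilon$ for all $n\le n_{\max}$. By linearity, the readout then acts on superpositions of these levels as a projective measurement, up to an error of order $\sqrt{(n_{\max}+1)\varepsilon}$.

To bound $\varepsilon_n$ we follow the no-jump component $\Psi$ of the state. It obeys $i\dot\Psi=\mathcal K\Psi$, with

$$\mathcal K=H+H_c-i\kappa(a_e^\dagger a_e+a_o^\dagger a_o)-i\Gamma q^2 ,$$

and the density matrix satisfies $\rho\ge|\Psi\rangle\langle\Psi|$. The propagator of $\mathcal K$ is a contraction. For any trial trajectory with $\psi(0)=\Psi(0)$, Duhamel's formula therefore gives

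$$\|\Psi(t)-\psi(t)\|\le\int_0^t\|i\dot\psi-\mathcal K\psi\|\,dt'\equiv\mathcal R. \tag{3}$$

During detection we keep the optical reservoirs in the state vector, so that only the thermal force counts as a jump; the same inequality applies. If the final trial state is normalized and has error $\varepsilon^{(0)}$, then

$$\varepsilon_n\le\varepsilon^{(0)}+2\mathcal R. \tag{4}$$

*Stationary readout.*—Consider first any passive network of modes $\mathbf a$, with Hermitian frequency matrix $\mathsf M$ and coupling $\sqrt2\,q\,\mathbf a^\dagger\mathsf G\mathbf a$. Let the columns of $\mathsf E$ and $\mathsf Z$ be the couplings to the ports and to the loss channels. The susceptibility is

$$\chi(\omega)=[\omega-\mathsf M+i(\mathsf E\mathsf E^\dagger+\mathsf Z\mathsf Z^\dagger)/2]^{-1}.$$

Write $\mathsf G=\mathsf Z\mathsf B\mathsf Z^\dagger$ and set $\mu=\|\mathsf B\|$. For the modes of Eq. (1), embedded in any network, $\mu=g_0/2\kappa_i$.

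In this section we work to lowest order in the coupling and the probe power, as in Ref. [6]. A laser at $\omega=0$ creates amplitudes $u$, with Stokes and anti-Stokes sidebands $v_\pm=\chi(\mp\Omega)\mathsf Gu$. These remove the oscillator from level $n$ at the rate

$$\Gamma_{\mathrm{ba},n}=(n+1)A_++nA_-,\qquad A_\pm=\|\mathsf E^\dagger v_\pm\|^2+\|\mathsf Z^\dagger v_\pm\|^2 .$$

Scattering back to the carrier adds $\chi(0)\mathsf G[(n+1)v_++nv_-]$ to $u$. Each phonon thus changes the coherent output by $\Delta=\mathsf E^\dagger\chi(0)\mathsf G(v_++v_-)$, up to a phase. The carrier delivers Fisher information about $n$ at the rate $\mathcal F=4\|\Delta\|^2$, which homodyne detection attains.

Up to a phase, $\mathsf E^\dagger\chi(0)\mathsf Z$ is an off-diagonal block of the unitary scattering matrix, so its norm is at most one. Hence $\|\Delta\|\le\mu(\sqrt{A_+}+\sqrt{A_-})$. For $n\ge1$, the Cauchy–Schwarz inequality gives

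$$\frac{\mathcal F}{\Gamma_{\mathrm{ba},n}}\le4\mu^2\,\frac{2n+1}{n(n+1)}. \tag{5}$$

The lossless two-port cavity of Ref. [2] obeys the same bound with $\mu$ replaced by $g_0/\kappa$. To see this, factor $\mathsf G$ through $\mathsf E$ and use $\|\mathsf E^\dagger\chi\mathsf E\|\le2$. The divergence at coalescence therefore does not carry over to the information.

The limit (5) is tight. Close the even port, couple the odd mode critically, and drive it on resonance. The scattering block then has unit modulus, and

$$v_\pm=-g_0u/(2\delta\pm\Omega-i\kappa_i).$$

For $2\delta=(2n+1)\Omega$ and $\Omega/\kappa_i\to\infty$, the two sidebands are in phase and $(n+1)\sqrt{A_+}=n\sqrt{A_-}$. Every inequality above is then saturated. At $n=1$ this gives $6\mu^2$. The optimum of Ref. [6], for equal round-trip losses in the two subcavities, is $64\mu^2/[3(1+\sqrt2)^2]\approx3.7\mu^2$.

Even the best stationary probe thus causes $\tfrac23(\kappa_i/g_0)^2$ jumps out of $n=1$ per unit of Fisher information. This cost diverges as $g_0\to0$.

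*Pulsed readout near coalescence.*—We now take $0\le\delta\le2\kappa$, $g\le\kappa/10$, and $\kappa,\Gamma\le\Omega$. Only the even mode is driven, so $j=o$ in Eq. (2).

Let $k_{1,2}(t)=\int_0^tf_{1,2}\,dt'$. Acting alone, $H_c$ generates

$$\exp[-iq(k_1X_o+k_2P_o)+iq^2\varphi],\qquad\varphi=\tfrac12\int_0^t(k_1\dot k_2-k_2\dot k_1)\,dt' .$$

A closed loop of signed area $K/2$ in the $(k_1,k_2)$ plane restores the light and maps $p\to p+Kq$ [9]. We call this a *lens* of strength $K$. We use one fixed smooth loop, scaled by $\sqrt{|K|}$ and oriented by the sign of $K$. It is traversed in a time $\tau$, starting and ending at rest.

A *swing* of amplitude $s\ge1$ consists of four steps:

1. A lens of strength $s$.
2. Half a mechanical period, $0\le t\le\pi/\Omega$, with $H_c=(3\Omega/s)\sin\Omega t\cos\Omega t\;qP_o$.
3. A lens of strength $-s$.
4. A quarter period without drive.

Four swings form a cycle. We apply $N$ cycles, which take a time $T=6\pi N/\Omega$ outside the lenses, and then detect the light leaving the even mode.

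Move to the frame generated by $H_c$ during the lenses and by the free oscillation at all other times. If a swing starts with $(q,p)=(Q,\Pi)$, then in step 2

$$q=sQ\sin\Omega t+Q\cos\Omega t+\Pi\sin\Omega t .$$

Step 2 ends at $(-Q,-\Pi-sQ)$, step 3 at $(-Q,-\Pi)$, and step 4 at $(-\Pi,Q)$. Thus $Q$ runs through $q,-p,-q,p$, and the frame returns to the laboratory frame after each cycle.

The leading part of the drive in step 2 is $\dot\theta\,QP_o$, with $\theta=\sin^3\Omega t$. We remove it by the further transformation $e^{-i\theta QP_o}$, which is the identity at both ends of the step. Then

$$q\to sQ\sin\Omega t+r,\qquad X_o\to X_o+\theta Q,$$

where $r=Q\cos\Omega t+(\Pi-\theta P_o)\sin\Omega t$. The other optical quadratures are unchanged. The part of the cubic interaction that is proportional to $s$ becomes

$$h(t)=gs\sin\Omega t\,\big[\theta\,Q^2X_e+Q(X_oX_e+P_oP_e)\big], \tag{6}$$

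and we set $h=0$ outside step 2.

Over one cycle, $Q$ sums to zero and $Q^2$ sums to $4(\hat n+\frac12)$. Since $\int_0^{\pi/\Omega}\sin^4\Omega t\,dt=3\pi/8\Omega$, the average of $h$ over the time outside the lenses is

$$\bar h=\frac{d}{T}\left(\hat n+\tfrac12\right)X_e,\qquad d=\frac{gsT}{4}. \tag{7}$$

This is a QND coupling. It shifts the pointer $P_e$ by $-d$ per phonon. We regard $d\ge1$ as fixed, and choose $s$ accordingly.

To bound the corrections, stop the clock during the lenses and define

$$\phi(t)=e^{-i\bar ht}|n,0,0\rangle,\qquad S(t)=\int_0^t(h-\bar h)\,dt',\qquad\psi=(1-iS)\phi .$$

The operator $S$ vanishes after every cycle, so $\psi(T)=\phi(T)$. Differentiation gives

$$i\dot\psi-h\psi=i(hS-S\bar h)\phi .$$

The state $\phi$ is a product of $|n\rangle$, the odd vacuum, and an even coherent state of amplitude at most $d(n+\frac12)$. Any monomial of fixed degree in the quadratures therefore maps it to a vector of norm at most $C$. Here and below, $C$ denotes a quantity bounded by a fixed polynomial in $n$ and $d$, and independent of all other parameters. The coefficients of $h$ and $\bar h$ are $O(d/T)$, and those of $S$ are $O(d/N)$.

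The contributions to $\mathcal R$ in Eq. (3) are as follows.

- The term $hS-S\bar h$ contributes at most $C/N$.
- The rest of the cubic interaction, in steps 2 and 4, has coefficients $O(g)$. It contributes $CgT\le C/s$.
- The rest of the drive in step 2 is $(3\Omega/s)\sin\Omega t\cos\Omega t\;rP_o$. It contributes $CN/s$.
- The mode splitting and the optical loss contribute $C\kappa T$, because the optical quadratures have coefficients $O(1)$ in this frame.
- The thermal force contributes $C\Gamma s^2T$, because $q$ has coefficients $O(s)$.
- During a lens, the coefficients of $q$, of the optical quadratures and of $p$ are $O(1)$, $O(\sqrt s)$ and $O(s)$, respectively. All of $\mathcal K-H_c$ is then $O(\Omega s^2)$, and the $8N$ lenses contribute $CN\Omega\tau s^2$.

The pulse sequence therefore has

$$\mathcal R\le C\left[\frac1N+\frac Ns+\kappa T+\Gamma s^2T+N\Omega\tau s^2\right]. \tag{8}$$

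The laser is now switched off, and the output is homodyned for a time $t_r$. As the trial trajectory we take the exact solution for $g=\Gamma=0$. The oscillator stays in $|n\rangle$, while the coherent pointer decays into a coherent output field. With a matched filter, the record is Gaussian with variance $\frac12$. The means for successive $n$ are separated by

$$D=d\sqrt{\eta\,(1-e^{-2\kappa t_r})} .$$

Choosing the nearest mean gives $\varepsilon^{(0)}\le\mathrm{erfc}(D/2)\le e^{-D^2/4}$.

For $t_r=1/\kappa$ we have $D^2/4>\eta d^2/5$, and the omitted terms add $C(g+\Gamma)/\kappa$ to $\mathcal R$. The term $Cg/\kappa$ also covers the rest of the ring-down, since the interaction acting on the trial state decays as $e^{-\kappa t}$.

Finally, choose $N=\lceil\sqrt{\Omega/\kappa}\,\rceil$ and $s=2d\Omega/3\pi Ng$, which satisfies $s\ge1$. Equations (4) and (8), together with $\Gamma/\kappa\le\Gamma\sqrt{\kappa\Omega}/g^2$, yield

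$$\boxed{\;\varepsilon_n\le e^{-\eta d^2/5}+C\left[\sqrt{\frac\kappa\Omega}+\frac g\kappa+\frac{\sqrt{\kappa\Omega}}{g^2}\,\big(\Gamma+\Omega^2\tau\big)\right].\;} \tag{9}$$

*The error contains no term that grows with $\kappa/g$ alone.* For well-resolved sidebands and short lenses, the only lower limit on the coupling is $g^2\gg\Gamma\sqrt{\kappa\Omega}$, which is set by mechanical decoherence. At fixed $\Omega/\kappa$ and small enough $\Gamma$, the sequence works arbitrarily far below both earlier thresholds, $g_0\sim\kappa$ and $g_0^2\sim\kappa^3/\Omega$. It evades Eq. (5) because the signal grows as $x^2$, while the scattering loss in the frame above does not grow with $s$ outside the short lenses.

At fixed $\Omega/\kappa$, $d$ and $n$, the lenses must satisfy $\kappa\tau\ll(g/\kappa)^2$. For a cavity of length $L$, we have $\kappa\sim c/LF$ and $g/\kappa\sim Fx_\mathrm{zpf}/\lambda$. The lenses can therefore last many round trips, as a two-mode description requires, whenever

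$$x_\mathrm{zpf}\gg\lambda/F^{3/2},$$

in place of $x_\mathrm{zpf}\gtrsim\lambda/F$. The excursion $s\,x_\mathrm{zpf}$ scales as $\lambda/F$, and so stays small compared with the wavelength at high finesse. These estimates check the consistency of the model; they are not a multimode calculation.

*Arbitrary parameters.*—The remaining conditions can also be removed. We show that *for any $g,\Omega,\kappa,\eta>0$, any $\delta$ and $\Gamma$, any $n_{\max}$ and any $\varepsilon>0$, there is a predetermined coherent drive with homodyne detection such that $\varepsilon_n\le\varepsilon$ for all $n\le n_{\max}$.*

Call a unitary of the three modes *fast* if drives of arbitrarily short duration reproduce it by their no-jump propagator, up to a global phase. The reproduction must be arbitrarily accurate on any given finite set of states. Because these propagators are contractions, products and strong limits of fast unitaries are fast. For the same reason, it suffices to test on Schwartz wave functions, for which all moments in Eq. (3) are finite. We build the measurement in five steps.

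(i) *Kicks and lenses.* Let $R$ be any real linear combination of the quadratures of one optical mode. The kick $e^{-iqR}$ and all lenses are generated by $H_c$ alone. Compressing the pulse into a time $\tau$ gives $\mathcal R=O(\tau)$, so they are fast.

(ii) *Mechanical dilations.* Fix $\xi>0$. Apply a lens $K=(\xi-1)/\Omega t$, wait for a time $t$, and apply a lens $-K/\xi$. If only $\Omega p^2/2$ acted during the wait, the result would be

$$(q,p)\to(\xi q+\Omega t\,p,\;p/\xi).$$

The rest of $\mathcal K$ involves the oscillator only through $q$. During the wait this operator equals $(1+K\Omega t')q+\Omega t'p$, with $0\le t'\le t$, and its coefficients stay bounded as $t\to0$. The wait thus contributes $\mathcal R=O(t)$. For each $t$, the lenses can be made as accurate as desired by (i). Hence the dilation $(q,p)\to(\xi q,p/\xi)$ is fast.

(iii) *Rotations and optical dilations.* Suppose that a Gaussian unitary $U$ and its inverse are fast. Applying $U$, waiting for a time $t$ and applying $U^\dagger$ gives $\exp(-it\,U^\dagger\mathcal KU)$. Suppose further that, along a family of such $U$ with $t\to0$, the coefficients of the polynomial $t\,U^\dagger\mathcal KU$ tend to those of a Hamiltonian $h_0$ whose flow preserves Schwartz functions. Then Eq. (3), with this flow as the trial trajectory, shows that $e^{-ih_0}$ is fast.

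Taking $U$ to be the dilation with $\xi=1/s$, and $t=1/\Omega s^2$, gives $h_0=p^2/2$ as $s\to\infty$. Placing $e^{-ip^2/2}$ between two lenses of strength $-1$ yields the quarter turn $(q,p)\to(p,-q)$. Its inverse is its cube, up to a phase. Thus $e^{-ipR}$ is fast, and so is

$$e^{-iqR}\,e^{-i\sigma pR}\,e^{iqR}\,e^{i\sigma pR}=e^{-i\sigma R^2}$$

for every real $\sigma$. For $R=X_e$ and $R=P_e$, these shears generate all linear canonical transformations of the even mode, including its dilations.

(iv) *Coupling to the squared displacement.* Let $U$ dilate both the oscillator and the even mode by $s$, and then apply the kick $e^{\mp iqP_o}$. It maps

$$q\to sq,\qquad X_e\to sX_e,\qquad X_o\to X_o\pm sq,$$

$$p\to p/s\mp P_o,\qquad P_e\to P_e/s,\qquad P_o\to P_o .$$

All terms of $\mathcal K$ other than the interaction are quadratic, including every dissipative term. Therefore

$$U^\dagger\mathcal KU=\pm gs^3q^2X_e+O(s^2).$$

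With $t=|\sigma|/gs^3$ and $s\to\infty$, step (iii) shows that

$$e^{-i\sigma q^2X_e}\ \text{ is fast for every real }\sigma. \tag{10}$$

This is the ideal measurement coupling for $x^2$. It has any chosen gain, and it reveals nothing about the sign of $x$. Conjugation by a quarter turn gives $e^{-i\sigma p^2X_e}$. By the Trotter product formula, $e^{-id(\hat n+1/2)X_e}$ is then fast for every real $d$.

(v) *Detection.* Fix $\sigma>0$. Apply this gate with large $d$, homodyne for the short time $t_r=\sigma/2\kappa d^2$, and apply the inverse gate. For each $d$, both gates can be made arbitrarily accurate on the finitely many states involved.

During detection we use the same trial trajectory as before. Its residual is $O(gd\,t_r+\Gamma t_r)=O(1/d)$. The pointer amplitude changes by $O(d\,t_r)=O(1/d)$, so the inverse gate returns the cavity to the vacuum as $d\to\infty$. Meanwhile $D^2\to\eta\sigma$. Equation (4) gives

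$$\limsup_{d\to\infty}\ \max_{n\le n_{\max}}\varepsilon_n\le e^{-\eta\sigma/4}.$$

Taking $\sigma$ large completes the proof.

*Concluding remarks.*—For weak stationary probing, the information about the squared displacement per backaction event is limited by Eq. (5), whatever the lineshape. With a time-dependent laser, the same cavity performs a QND measurement of the bare phonon number with the error (9), and within the two-mode model the error has no positive lower limit. The standard quantum limit for probing energy quantization is thus a restriction on how the cavity is driven.

These are statements of principle. At the longest lens duration allowed by Eq. (9), the intracavity photon number $s/(g\tau)^2$ scales as $(\kappa/g_0)^7$ at fixed $\Omega/\kappa$. The construction for arbitrary parameters uses pulses of unbounded bandwidth. We have not included absorption heating, timing jitter or additional modes, and the least optical power needed for a given error remains open.

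---

**References**

[1] J. D. Thompson *et al.*, Nature **452**, 72 (2008).

[2] C. Genes, A. Xuereb, G. Pupillo, and A. Dantan, arXiv:1304.1715.

[3] H.-K. Lau and A. A. Clerk, Nat. Commun. **9**, 4320 (2018).

[4] H. Miao, S. Danilishin, T. Corbitt, and Y. Chen, Phys. Rev. Lett. **103**, 100402 (2009).

[5] Y. Yanay, J. C. Sankey, and A. A. Clerk, arXiv:1604.01703; B. D. Hauer, A. Metelmann, and J. P. Davis, arXiv:1805.06858; R. Burgwal, J. del Pino, and E. Verhagen, arXiv:2007.09106.

[6] V. Dumont, H.-K. Lau, A. A. Clerk, and J. C. Sankey, arXiv:2203.00631.

[7] M.-A. Lemonde, N. Didier, and A. A. Clerk, Nat. Commun. **7**, 11338 (2016).

[8] T. Makihara *et al.*, arXiv:2610.10714.

[9] K. E. Khosla, M. R. Vanner, W. P. Bowen, and G. J. Milburn, New J. Phys. **15**, 043025 (2013).

[10] O. Romero-Isart, arXiv:1110.4495.

[11] C. Arenz, D. I. Bondar, D. Burgarth, C. Cormick, and H. Rabitz, Quantum **4**, 271 (2020).

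[12] S. Sefi, arXiv:1310.2429.

[13] K. Beauchard and E. Pozzoli, arXiv:2407.05698.

[14] R. Yanagimoto *et al.*, arXiv:1912.11408; arXiv:2209.01114; arXiv:2305.03260.

[15] A. Tiwari, D. Burgarth, L. Fan, S. Guha, and C. Arenz, arXiv:2412.02909; A. Tiwari, C. Cormick, and C. Arenz, arXiv:2602.16655.
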